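\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{pf}{\noindent{\sl Proof}\ }{\ $\diamondsuit$\par\medskip}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\N}{\mathrm N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf On the non-$p$-part of the class number in a split prime $\Z_p$-extension}
\bigskip

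Let $K$ be an imaginary quadratic field and let $p=\fp\overline{\fp}$ be a prime which splits in $K.$ There is exactly one $\Z_p$-extension $K_\infty/K$ unramified outside $\fp.$ Fix a finite abelian extension $F/K$ of conductor $\fc,$ and let $h_n$ be the class number of the $n$th layer $F_n$ of $FK_\infty/F.$ Elliptic units play in this tower the role of cyclotomic units, so one expects the theorems on cyclotomic towers of abelian number fields to hold here too. For the $p$-part of $h_n,$ the vanishing of the $\mu$-invariant goes back to R. Gillard (\cite{GI}) and L. Schneps (\cite{SC}).

Now let $\ell\neq p$ be another prime. L. Washington showed that the $\ell$-part of the class number can be unbounded in a $\Z_p$-extension (\cite{WA1}), and that it is bounded in the cyclotomic $\Z_p$-extension of an abelian number field (\cite{WA2}). E. Friedman extended this to several primes $p$ (\cite{FR}), and W. Sinnott found a proof based on rational functions (\cite{SI}). For the split prime tower, J. Lamplugh obtained (\cite{LA1}, see also his thesis \cite{LA2} and the account in \cite{KL}):
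$$v_\ell(h_n)=O(1),$$
provided that $K$ has class number one, that $p,\ell\geq5,$ that $\ell$ splits in $K,$ and that $F/K$ has degree prime to $\ell$ and is unramified above $\ell.$ The later work of D. Kundu and A. Lei (\cite{KL}) and of T. Tanaka (\cite{TA}) on related questions also assumes class number one and $\ell$ split.

We prove the analogue of Washington's theorem for all $K,$ $\fp,$ $F$ and $\ell\neq p,$ in an effective form (Theorem \ref{main}):
$$p^n>(\ell\,\N\fc)^C\ \Longrightarrow\ v_\ell(h_n)=v_\ell(h_{n-1}),$$
where $C$ depends only on $K$ and $p.$ The same theorem contains the analogue of Friedman's result for $\ell$ prime to the degree of the tower. Since the bound is polynomial in $\ell,$ we can let $\ell$ vary (Corollary \ref{sparse}):
$$\#\{\ell\leq X:\ \ell\ \text{divides some}\ h_n\}=O(\sqrt X).$$
For cyclotomic towers, K. Horie proved that the corresponding set of primes has density zero (\cite{HO}). Finally, we show that the $\ell$-primary Selmer group of an elliptic curve with complex multiplication stabilizes in the tower for all $\ell$ outside an explicit finite set, supersingular primes included (Theorem \ref{selmer}).

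Our proof tests whether a component of an elliptic unit is an $\ell$th power with the logarithmic derivatives of Kummer and Coates--Wiles (\cite{CW}) at a prime above $\ell.$ As in \cite{WA2} and \cite{SI}, an average over conjugate characters then gives a short linear relation between values of rational functions. In place of the algebraic independence arguments of \cite{SI}, \cite{SC} and \cite{LA1}, we use the box principle to move this relation to a single elliptic curve, where we count zeros and poles. Such a reduction to one variable is familiar for torsion points of tori (see for example \cite{DH}).

\section{Notations}

Let $\OO$ be the ring of integers of $K,$ $h$ its class number and $w=|\OO^*|.$ The norm of an ideal $\fm$ is written $\N\fm,$ the ray class field modulo $\fm$ is $K(\fm),$ and $G(\fm)=\Gal(K(\fm)/K).$ For $a\in(\OO/\fm)^*,$ let $\sigma_a\in G(\fm)$ be the Artin symbol of $(a).$ Euler's function is $\phi.$

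Let $S$ be a finite non-empty set of primes of $K$ which are split over $\mathbb Q$ and lie above {\sl distinct} prime numbers, and let $P$ be the product of these prime numbers. Let $K_S$ be the compositum, for $\fp\in S,$ of the $\Z_p$-extensions of $K$ unramified outside $\fp.$ An $S$-ideal is a product of powers of elements of $S.$ If $\fn$ is an $S$-ideal of norm $n,$ then $\OO/\fn=\Z/n\Z,$ and we put:
$$\Gamma(\fn)=\{a\in(\Z/n\Z)^*:\ a\equiv1 \bmod \gcd(n,P^2)\}.$$
The following facts are elementary:\par
\noindent - $\Gamma(\fn)$ has order $n/\gcd(n,P^2)$ and contains all $\phi(P^2)$th powers,\par
\noindent - a primitive character modulo $n$ is injective on $\Gamma(\fn),$\par
\noindent - if $a\equiv1\bmod p^2$ and $j\geq1,$ then:
\begin{equation}\label{lte}
v_p(a^j-1)=v_p(a-1)+v_p(j).
\end{equation}

Throughout, $\ell$ is a prime not dividing $P$ and $\F=\overline{\F}_\ell.$ The $\ell$-Sylow subgroup of the class group of a number field $L$ is $A(L).$ Let $J$ be a finite abelian group of order prime to $\ell$ and let $\psi$ be a character of $J.$ We write $e_\psi\in\Z_{(\ell)}[J]$ for the sum of the idempotents of the complex characters having the same kernel as $\psi.$ It kills every element fixed by a subgroup on which $\psi$ is non-trivial.

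Let $\fl$ be a prime of $K$ above $\ell$ and let $q=\N\fl\leq\ell^2.$ Let $W$ be the valuation ring of the completed maximal unramified extension $M_0$ of $K_\fl.$ Its residue field is $\F,$ and a bar denotes reduction. Choose a prime element $\varpi$ of $W$ and put:
$$M=M_0(t),\qquad t^{q-1}=\varpi,\qquad I=\Gal(M/M_0).$$
The field $M$ is the only extension of $M_0$ of degree $q-1.$ The character $\omega:I\rightarrow\F^*,$ $\tau\mapsto\overline{\tau(t)/t},$ has order $q-1.$ We fix $K$-embeddings of $\overline K$ into $\mathbb C$ and into an algebraic closure of $M.$

\section{Preliminaries}

A CM curve will be an elliptic curve $E$ with an isomorphism $\OO\simeq\mathrm{End}(E)$ which induces the natural action of $\OO$ on the tangent space. Let $\mathcal X(\fm)$ be the set of isomorphism classes, over $\overline K,$ of pairs $(E,x),$ where $E$ is a CM curve and $x\in E$ has annihilator $\fm.$ By the theory of complex multiplication, $\Gal(\overline K/K)$ acts on $\mathcal X(\fm)$ through a simply transitive action of $G(\fm),$ and $\sigma_a(E,x)=(E,ax).$

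Let $c>1$ be an integer prime to $6.$ Every elliptic curve $E,$ over any base, carries a canonical invertible function $\theta_E$ on $E\setminus E[c]$ with divisor $c^2(0)-E[c].$ It is compatible with isomorphisms and with base change (\cite{KA}, Proposition 1.3). Suppose that $\fm$ is prime to $c$ and has at least two distinct prime factors, and that $\OO^*$ injects into $(\OO/\fm)^*.$ Then, for $(E,x)\in\mathcal X(\fm),$ the number $\theta_E(x)$ is a unit of $K(\fm).$ For a complex character $\chi\neq1$ of $G(\fm),$ Kronecker's limit formula reads (\cite{KA}, 15.5):
\begin{equation}\label{klf}
\sum_{\sigma\in G(\fm)}\chi(\sigma)\log|\sigma\theta_E(x)|^2
=\zeta\,(c^2-\chi(\sigma_c)^{-1})\,L'(0,\chi)\prod_{\fr\mid\fm}(1-\chi(\fr)).
\end{equation}
Here $\zeta$ is a root of unity, $L(s,\chi)$ is the primitive $L$-function, and $\chi(\fr)=0$ when $\chi$ is ramified at $\fr.$

The next lemma collects standard facts on reduction.

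\begin{lemma}\label{red}
Each of the $h$ isomorphism classes of CM curves has a model with good reduction over $W.$ Let $E,E'$ be such models.\par
\noindent 1) The torsion points whose annihilator is prime to $\fl$ lie in $E(W),$ and reduction is injective on them. All homomorphisms $E\rightarrow E'$ are $\OO$-linear and defined over $W.$\par
\noindent 2) The non-zero points of $E[\fl]$ lie in the formal group. Their parameters are prime elements of $M,$ and $I$ permutes them simply transitively.\par
\noindent 3) The kernel of an isogeny $E\rightarrow E'$ has the form $E[\fa\fl^v]$ with $\fl\nmid\fa,$ and the reduced isogeny has inseparable degree $q^v.$
\end{lemma}
\begin{pf}
The $j$-invariant lies in the Hilbert class field, so there is a model over a finite unramified extension of $K_\fl.$ Inertia acts on its prime-to-$\ell$ torsion by a character with values in $\OO^*$ (\cite{ST}, Theorem 6). The twist over $M_0$ by the inverse character has good reduction.

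If $a\in\OO\setminus\fl,$ multiplication by $a$ is \'etale over $W.$ This gives the first part of 1), and therefore the rationality of homomorphisms. Their linearity is checked on tangent spaces.

Let $\pi\in\fl\setminus\fl^2.$ The reduction of $[\pi]$ is inseparable, so $[\pi]$ kills a non-zero point of the formal group. By 1), the kernel of $[\pi]$ on the formal group is contained in $E[\fl].$ It is equal to $E[\fl],$ which is a simple $\OO$-module. Hence $[\pi](Z)/Z=\pi+\cdots$ is a unit times an Eisenstein polynomial of degree $q-1,$ and 2) follows.

The finite submodules of $E$ are the $E[\mathfrak b],$ for ideals $\mathfrak b.$ An isogeny with kernel $E[\fa\fl^v]$ is composed of an \'etale isogeny and of $v$ quotients by $\fl$-torsion, whence 3).
\end{pf}

We fix a set $\mathcal E$ of $h$ such models, one in each class. For $g\in W[[Z]]^*,$ let $a_k(g)\in\F$ be the coefficient of $Z^{k-1}$ in $\overline g'/\overline g.$

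\begin{lemma}\label{delta}
Let $1\leq k\leq q-1.$ There is a homomorphism $\delta_k:\OO_M^*\rightarrow\F$ such that $\delta_k(g(t))=a_k(g)$ for all $g\in1+ZW[[Z]].$ It satisfies:
$$\delta_k(\tau u)=\omega(\tau)^k\delta_k(u)\qquad(\tau\in I).$$
\end{lemma}
\begin{pf}
Evaluation at $t$ maps the group $1+ZW[[Z]]$ onto $1+t\OO_M.$ If $g(t)=1,$ then $Z(Z^{q-1}-\varpi)$ divides $g-1.$ Thus $\overline g\equiv1\bmod Z^q$ and $a_k(g)=0.$ This defines $\delta_k$ on $1+t\OO_M,$ and we extend it by zero on the roots of unity of order prime to $\ell.$ For the last formula, replace $Z$ by $(\tau(t)/t)Z.$
\end{pf}

Units and class groups are linked by the analytic class number formula, which we use as follows.

\begin{lemma}\label{cnf}
Let $L/K$ be a cyclic extension of degree prime to $\ell,$ with group $G,$ which is ramified at some prime not above $\ell.$ Let $e=e_\chi$ for a faithful character $\chi$ of $G.$ Assume that $\varepsilon\in\OO_L^*$ satisfies:\par
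\noindent a) for each faithful $\chi:G\rightarrow\mathbb C^*$ there is an algebraic integer $b_\chi$ with
$$\sum_{\sigma\in G}\chi(\sigma)\log|\sigma\varepsilon|^2=b_\chi L'(0,\chi),$$
b) for each faithful $\chi:G\rightarrow\F^*,$ the element $\varepsilon_\chi=\sum_{\sigma}\sigma\varepsilon\otimes\chi(\sigma)^{-1}$ of $\OO_L^*\otimes_\Z\F$ is non-zero.\par
\noindent Then $eA(L)=0.$
\end{lemma}
\begin{pf}
Write $\sim$ for equality up to a factor in $\Z_{(\ell)}^*.$ Let $U=e(\OO_L^*\otimes\Z_{(\ell)}).$ The roots of unity of $\ell$-power order in $L$ generate a proper subextension, so $U$ is torsion-free. By Dirichlet's theorem, $U$ is free of rank one over the principal ideal domain $e\Z_{(\ell)}[G].$ Let $\mathcal R$ be the covolume, relative to $e\Z_{(\ell)}[G],$ of the image of $U$ under $u\mapsto\sum_\sigma\log|\sigma u|^2\sigma^{-1}.$

For each subextension $L'/K$ of $L/K,$ the leading coefficient of $\zeta_{L'}$ at $0$ is $-h_{L'}R_{L'}/w_{L'}.$ Since $\ell\nmid|G|,$ the rational idempotents split each of these four quantities, up to $\sim,$ into factors indexed by the subextensions of $L'/K.$ The factor attached to a given subextension does not depend on $L'.$ Induction on the degree therefore gives:
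$$|eA(L)|\,\mathcal R\sim\prod_{\chi\ \mathrm{faithful}}L'(0,\chi).$$
By b) and Nakayama's lemma, $e\varepsilon$ generates $U.$ Then a) gives $\mathcal R\sim\prod_\chi b_\chi L'(0,\chi).$ Hence $|eA(L)|\prod_\chi b_\chi\in\Z_{(\ell)}^*.$ The product of the $b_\chi$ is thus a rational integer, and $|eA(L)|$ is prime to $\ell.$
\end{pf}

\section{Some properties of the logarithmic derivatives of $\theta_E$}

In this section $\fm=\ff\fn,$ where $\fn\neq\OO$ is an $S$-ideal of norm $n$ and $\ff$ is prime to $\fl$ and to the elements of $S.$ The integer $c>1$ is prime to $6\ell\fm,$ and $1\leq k\leq q-1.$ We view $\Gamma=\Gamma(\fn)$ inside $(\OO/\fm\fl)^*$ as a group of classes congruent to $1$ modulo $\ff\fl.$

For each $E\in\mathcal E,$ choose a point $R_E\neq0$ in $E[\fl].$ By Lemma \ref{red}, the formal group has a parameter $Z$ over $W$ whose value at $R_E$ is $t.$ Let $\langle Z\rangle\in E(W[[Z]])$ be the point with parameter $Z.$ We define $\rho_E\in\F(\overline E)$ by:
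$$\rho_E(X)=\text{coefficient of }Z^{k-1}\text{ in }\ \frac{\partial}{\partial Z}\log\overline{\theta}_E(X+\langle Z\rangle).$$

\begin{lemma}\label{rho}
1) The function $\rho_E$ is regular outside $\overline E[c].$ It has a pole of order at most $k$ at $0,$ and of order exactly $k$ at the other points of $\overline E[c].$\par
\noindent 2) If $x\in E$ has annihilator $\fm,$ then:
$$\delta_k\big(\theta_E(x+R_E)/\theta_E(x)\big)=\rho_E(\overline x).$$
\end{lemma}
\begin{pf}
Regularity is clear. Let $\xi\in\overline E[c]$ and let $\nu$ be the order of $\overline\theta_E$ at $\xi,$ so that $\nu=-1$ if $\xi\neq0.$ Put $X=\xi+\langle T\rangle,$ and let $\iota(T)=-T+\cdots$ be the inverse in the formal group. Then $\overline\theta_E(X+\langle Z\rangle)$ is $(Z-\iota(T))^\nu$ times a unit of $\F[[T,Z]].$ Consequently:
$$\rho_E(X)\in-\nu\,\iota(T)^{-k}+\F[[T]],$$
which proves 1). In 2), we have $x\in E(W)$ and $\overline x\notin\overline E[c].$ So $\theta_E(x+\langle Z\rangle)/\theta_E(x)$ lies in $1+ZW[[Z]],$ and Lemma \ref{delta} applies.
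\end{pf}

\begin{proposition}\label{pole}
Let $(E_j,x_j),$ $1\leq j\leq u,$ represent distinct elements of $\mathcal X(\fm),$ with $E_j\in\mathcal E.$ Let $E\in\mathcal E,$ let $\alpha_j:E\rightarrow E_j$ be isogenies, and let $\gamma_j\in\F^*.$ Then the rational function
$$\Phi(X)=\sum_{j=1}^u\gamma_j\,\rho_{E_j}(\overline x_j+\overline\alpha_jX)$$
on $\overline E$ is non-constant, of degree at most $kc^2\sum_j\deg\alpha_j.$
\end{proposition}
\begin{pf}
The degree bound follows from Lemma \ref{rho}. Write $\ker\alpha_j=E[\fa_j\fl^{v_j}]$ with $\fl\nmid\fa_j.$ Number the terms so that $(\N\fa_1,v_1)$ is maximal in the lexicographic order. Take $\xi\in E_1$ with annihilator $c\OO,$ so that $\xi-x_1$ has annihilator $c\fm.$

There is a point $X_0\in E$ with annihilator $c\fm\fa_1$ such that $\alpha_1X_0=\xi-x_1.$ Indeed, work in $E[\fr^\infty]\simeq K_\fr/\OO_\fr$ for each $\fr\neq\fl.$ If $\fr\mid c\fm,$ take any preimage of the $\fr$-component of $\xi-x_1.$ Otherwise, take a generator of the $\fr$-component of $\ker\alpha_1.$

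The first term of $\Phi$ has a pole of order $kq^{v_1}$ at $\overline X_0.$ Suppose that the $j$th term has a pole of at least this order there. By Lemma \ref{red}, we get $x_j+\alpha_jX_0\in E_j[c].$ So $c\fm\fa_j$ kills $X_0,$ that is, $\fa_1\mid\fa_j.$ By maximality, $\fa_j=\fa_1$ and $v_j\leq v_1.$ The order of the pole is at most $kq^{v_j},$ so $v_j=v_1.$ Hence $\alpha_j=\kappa\alpha_1$ for an isomorphism $\kappa:E_1\rightarrow E_j,$ and:
$$x_j-\kappa x_1\in E_j[c]\cap E_j[\fm]=0.$$
This forces $j=1.$ Thus $\Phi$ has a pole at $\overline X_0.$
\end{pf}

The isogenies in Proposition \ref{pole} are arbitrary, so we are free to choose them by the box principle. Put $m=h\phi(P^2).$

\begin{proposition}\label{box}
Let $H$ be a subgroup of $G(\fm)$ of order $u.$ Let $(E_j,x_j),$ $1\leq j\leq u,$ represent an $H$-orbit in $\mathcal X(\fm),$ with $E_j\in\mathcal E.$ Assume that there are $\gamma_j\in\F^*$ such that:
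$$\forall a\in\Gamma,\qquad\sum_{j=1}^u\gamma_j\,\rho_{E_j}(a\overline x_j)=0.$$
Then $n\leq uwP^2(C_1kc^2u)^m,$ where $C_1\geq1$ is an effective constant depending only on $K.$
\end{proposition}
\begin{pf}
Let $y_j$ be the component of $x_j$ in $E_j[\fn],$ a cyclic group of order $n.$ Put $z=uwP^2$ and $n'=n/\gcd(n,z).$ The point $zy_j$ generates $E_j[\fn'],$ where $\fn'$ is the $S$-ideal of norm $n'.$

We claim that the pairs $(E_j,zy_j)$ take at most $m$ values. If $E_j=E_i,$ then $x_j=bx_i$ with $\sigma_b\in H.$ So $b^u$ is the class of a unit, and $b^{uw}\equiv1\bmod\fn.$ If moreover $b\equiv1\bmod\gcd(n,P^2)$ in $\OO/\fn=\Z/n\Z,$ then (\ref{lte}) gives $uw(b-1)\equiv0\bmod\fn,$ and $zy_j=zy_i.$ Each curve in $\mathcal E$ thus carries at most $\phi(P^2)$ of the points $zy_j,$ as claimed.

Let $\mathcal J$ be a set of indices representing these values, and let $m'=|\mathcal J|\leq m.$ Evaluation at $zy_1$ gives a homomorphism:
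$$\bigoplus_{j\in\mathcal J}\mathrm{Hom}(E_1,E_j)\longrightarrow
\Big(\bigoplus_{j\in\mathcal J}E_j[\fn']\Big)\Big/\ \Z\,(zy_j)_{j\in\mathcal J}.$$
The source is free of rank $2m'$ and the target has order $n'^{\,m'-1}.$ The lattices $\mathrm{Hom}(E_1,E_j),$ with their degree forms, belong to $h$ isometry classes at most, given by the ideal classes of $K.$ Fix a basis for each class. By the box principle, the kernel contains a non-zero element $(\alpha_j)$ whose coordinates have absolute value at most $n'^{\,(m'-1)/(2m')}.$

Define $\alpha_j$ for all $j\leq u$ by using the representative of $j$ in $\mathcal J.$ For some integer $b$ and all $j,$ we have:
$$\alpha_j(zy_1)=bzy_j,\qquad\deg\alpha_j\leq C_1n'^{\,1-1/m}.$$
Suppose that $n'^{\,1/m}>C_1kc^2u.$ Some $\alpha_j$ is non-zero, and its degree is less than $n',$ so it does not kill $zy_1.$ Hence $n'\nmid b,$ and all the $\alpha_j$ are non-zero.

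For $\nu\in\Z,$ the class $a=1+\nu bz$ of $\Z/n\Z$ belongs to $\Gamma,$ and:
$$x_j+\alpha_j(\nu zy_1)=ax_j\qquad(1\leq j\leq u).$$
So the function $\Phi$ of Proposition \ref{pole} vanishes at the $n'$ distinct points $\nu z\overline y_1.$ But it is non-constant, of degree at most $kc^2uC_1n'^{\,1-1/m}<n'.$ This contradiction shows that $n'\leq(C_1kc^2u)^m,$ and we conclude since $n\leq zn'.$
\end{pf}

\begin{theorem}\label{unit}
There is an effective constant $C_0=C_0(K,S)>0$ with the following property. Let $L/K$ be cyclic of degree prime to $\ell,$ with group $G$ and conductor $\ff_0\fn,$ where $\fn$ is an $S$-ideal and $\ff_0$ is prime to the elements of $S.$ Assume that:
$$\N\fn>(\ell\,\N\ff_0)^{C_0}.$$
Then there is a unit $\varepsilon$ of $L$ which satisfies a) of Lemma \ref{cnf} and the following condition. For each faithful $\chi:G\rightarrow\F^*,$ with $\chi|_I=\omega^k$ and $1\leq k\leq q-1,$ there is $i\geq0$ such that:
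\begin{equation}\label{nv}
\sum_{\sigma\in G}\chi(\sigma)^{-\ell^i}\delta_k(\sigma\varepsilon)\neq0.
\end{equation}
Moreover $e_\chi A(L)=0$ for such $\chi.$
\end{theorem}
\begin{pf}
Let $r\geq5$ be the least prime not dividing $\ell P;$ it is bounded in terms of $S.$ Let $\ff$ be $r$ times the prime-to-$\fl$ part of $\ff_0.$ Put $\fm=\ff\fn$ and $c=1+6\ell P\,\N\ff.$ As $L/K$ is at most tamely ramified at $\fl,$ we have $L\subset K(\fm\fl).$ Choose $(E,x)\in\mathcal X(\fm)$ with $E\in\mathcal E,$ and put:
$$\eta=\frac{\theta_E(x+R_E)}{\theta_E(x)},\qquad\varepsilon=\N_{K(\fm\fl)/L}(\eta).$$
Condition a) follows from (\ref{klf}) for the moduli $\fm\fl$ and $\fm.$ The denominator of $\eta$ contributes zero if the character is ramified at $\fl,$ and $q-1$ times (\ref{klf}) otherwise.

Fix $\chi,$ viewed as a character of $\mathcal G=G(\fm\fl),$ and suppose that (\ref{nv}) fails for all $i.$ Then:
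\begin{equation}\label{van}
\forall i\geq0,\qquad\sum_{\sigma\in\mathcal G}\chi(\sigma)^{-\ell^i}\delta_k(\sigma\eta)=0.
\end{equation}

We first shorten this relation. The character $\chi$ is injective on $\Gamma.$ So $\Gamma$ embeds in $\mathcal G,$ with index $g\leq hP^2q\,\N\ff,$ and the order $d$ of $\chi$ is at least $|\Gamma|.$ The largest divisor $d_0$ of $d$ prime to $P$ divides $g.$ Put:
$$\ell_1=\ell^{\phi(P^2)\phi(d_0)},\qquad s=\gcd(\ell_1-1,d).$$
We have $\ell_1\equiv1\bmod d_0P^2.$ By (\ref{lte}), the powers of $\ell_1$ run through all the classes modulo $d$ which are congruent to $1$ modulo $s,$ and:
$$s\leq d_0\,\phi(d_0)\,\ell^{\phi(P^2)}\leq g^2\ell^{\phi(P^2)}.$$
Let $\mathcal H=\ker\chi^s,$ so that $|\mathcal H|=|\mathcal G|s/d\leq gs.$ Put $D(\sigma)=\chi(\sigma)^{-1}\delta_k(\sigma\eta).$ By (\ref{van}), the function $D$ is orthogonal to all the characters of $\mathcal G/\mathcal H,$ a group of order prime to $\ell.$ Hence its sum over each coset of $\mathcal H$ is zero.

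By Lemma \ref{red}, the group $I$ maps isomorphically onto the kernel of $\mathcal G\rightarrow G(\fm).$ By Lemma \ref{delta}, the function $D$ is invariant under $I.$ Since $\ell\nmid|I|,$ the induced function on $G(\fm)$ has sum zero over each coset of the image $H$ of $\mathcal H.$

Let $(E_j,x_j),$ $1\leq j\leq u=|H|,$ represent the $H$-orbit of $(E,x),$ with $E_j\in\mathcal E.$ Let $\tau_j\in\mathcal G$ send $(E,x+R_E)$ to $(E_j,x_j+R_{E_j}).$ For $a\in\Gamma,$ Lemma \ref{rho} gives:
$$D(\sigma_a\tau_j)=\chi(\sigma_a)^{-1}\chi(\tau_j)^{-1}\rho_{E_j}(a\overline x_j).$$
The hypothesis of Proposition \ref{box} therefore holds with $\gamma_j=\chi(\tau_j)^{-1}.$ As $u\leq gs$ and $k<q,$ we obtain:
$$\N\fn\leq gswP^2(C_1qc^2gs)^m.$$
Since $\ell\,\N\ff_0\geq2,$ the right-hand side is at most $(\ell\,\N\ff_0)^{C_0}$ for an effective $C_0=C_0(K,S).$ With this choice of $C_0$ we have a contradiction, and (\ref{nv}) is proved.

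Finally, if $\varepsilon_\chi=0,$ then $\varepsilon_{\chi^{\ell^i}}=0$ for all $i,$ by applying the Frobenius automorphism of $\F.$ This contradicts (\ref{nv}). So b) of Lemma \ref{cnf} holds as well, and $e_\chi A(L)=0.$
\end{pf}

\section{Application to class numbers}

Let $F/K$ be a finite abelian extension of conductor $\fc,$ and let $K'/K$ be a finite subextension of $K_S/K.$ We identify $J=\Gal(FK'/F)$ with a subgroup of $\Gal(K'/K).$ Two lemmas will take care of the case where $\ell$ divides $[F:K].$

\begin{lemma}\label{dec}
Let $\fr$ be a prime dividing $\fc,$ and let $Z_\fr$ be its decomposition group in $K'/K.$ A character $\psi$ of $J$ which is trivial on $Z_\fr^{[F:K]}$ has order at most $4h^2(\N\fc)^{m+1}.$
\end{lemma}
\begin{pf}
Extend $\psi$ to $\Gal(K'/K),$ and let $\psi_1$ be the $[F:K]$th power of the extension. Then $\psi_1$ is trivial on $Z_\fr,$ and its conductor $\fn_1$ is an $S$-ideal prime to $\fr.$ Write $\fr^h=(\beta).$ The class of $\beta^{\phi(P^2)}$ lies in $\Gamma(\fn_1)$ and is killed by $\psi_1,$ so it is trivial. As $\beta$ is not a root of unity, we get:
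$$\N\fn_1\leq|\beta^{\phi(P^2)}-1|^2\leq4(\N\fc)^m.$$
The order of $\psi$ is at most $[F:K]\,h\,\N\fn_1,$ and $[F:K]\leq h\,\N\fc.$
\end{pf}

The second lemma is a standard argument of genus theory.

\begin{lemma}\label{genus}
Let $L/L_0$ be an abelian extension of totally complex number fields with group $\Delta\times J,$ where $|\Delta|=\ell$ and $\ell\nmid|J|.$ Put $L'=L^\Delta.$ Let $\psi\neq1$ be a character of $J$ which is non-trivial on the stabilizer $J_v$ of every prime $v$ of $L'$ ramified in $L.$ If $e_\psi A(L')=0,$ then $e_\psi A(L)=0.$
\end{lemma}
\begin{pf}
Let $B$ be the module of $\Delta$-coinvariants of $e_\psi A(L),$ and let $\widetilde L/L$ be the unramified abelian extension with group $B.$ The group $\mathcal B=\Gal(\widetilde L/L')$ is a central extension of the cyclic group $\Delta,$ so it is abelian. The group $J$ acts on $\mathcal B,$ and trivially on its quotient $\Delta.$ Hence $e_\psi\mathcal B=B.$

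An inertia group $I_v\subset\mathcal B$ injects into $\Delta.$ If $I_v\neq0,$ then $v$ ramifies in $L,$ and $e_\psi I_v=0$ because $J_v$ acts trivially on $I_v.$ So the quotient $e_\psi\mathcal B$ of $\mathcal B$ corresponds to an unramified extension of $L'.$ It is therefore a quotient of $e_\psi A(L')=0.$ Thus $B=0,$ and Nakayama's lemma gives the result.
\end{pf}

These lemmas and Theorem \ref{unit} yield the analogue of the theorems of Washington and Friedman.

\begin{theorem}\label{main}
There is an effective constant $C=C(K,S)$ such that the following holds for every finite abelian extension $F/K,$ of conductor $\fc,$ and every prime $\ell\nmid P.$\par
\noindent 1) Let $K'/K$ be a finite subextension of $K_S/K.$ If $\psi$ is a character of $\Gal(FK'/F)$ of order greater than $(\ell\,\N\fc)^C,$ then $e_\psi A(FK')=0.$\par
\noindent 2) The $\ell$-part of the class number is bounded on the finite subextensions of $FK_S/F.$\par
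\noindent 3) If $S=\{\fp\}$ and $p^n>(\ell\,\N\fc)^C,$ then $v_\ell(h_n)=v_\ell(h_{n-1}).$
\end{theorem}
\begin{pf}
1) Suppose first that $\ell\nmid[F:K].$ Then $e_\psi A(FK')$ is a direct sum of modules $e_\chi A(FK'),$ where $\chi$ is a character of $\Gal(FK'/K)$ whose restriction to $J$ has the same kernel as $\psi.$ Let $L/K$ be the cyclic extension cut out by $\chi,$ and write its conductor $\ff_0\fn$ as in Theorem \ref{unit}. We have $\ff_0\mid\fc$ and:
$$(\ell\,\N\fc)^C<[L:K]\leq h\,\N\fc\,\N\fn.$$
For $C$ large enough, Theorem \ref{unit} applies, and $e_\chi A(FK')\simeq e_\chi A(L)=0.$

In general, choose a chain $F^{(0)}\subset\cdots\subset F^{(b)}=F$ of extensions of degree $\ell,$ where $[F^{(0)}:K]$ is prime to $\ell.$ Since $\ell\nmid[K':K],$ each group $\Gal(F^{(i)}K'/F^{(i)})$ is identified with $J.$ By the first case, $e_\psi A(F^{(0)}K')=0.$

A prime $v$ of $F^{(i-1)}K'$ which ramifies in $F^{(i)}K'$ lies above some $\fr\mid\fc,$ and $J_v$ contains $Z_\fr^{[F:K]}.$ For $C$ large enough, $\psi$ is non-trivial on $J_v,$ by Lemma \ref{dec}. We conclude by applying Lemma \ref{genus} to $F^{(i)}K'/F^{(i-1)},$ for $i=1,\dots,b.$

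2) The group $\Gal(FK_S/F)\simeq\prod_{p\mid P}\Z_p$ has finitely many characters of order at most $(\ell\,\N\fc)^C.$ Let $F''/F$ be the finite extension which they cut out. If $FK'\supset F'',$ then $\Gal(FK'/F'')$ acts trivially on $A(FK'),$ by 1). Its order is prime to $\ell,$ so $A(FK')\simeq A(F'').$ For the same reason the $\ell$-class group of any subextension of $FK'/F$ injects into $A(FK').$

3) We have $A(F_n)\simeq A(F_{n-1})\oplus e_\psi A(F_n),$ where $\psi$ has order $p^n.$
\end{pf}

\begin{corollary}\label{sparse}
Fix $K,$ $\fp$ and $F.$ The number of primes $\ell\leq X$ which divide $h_n$ for at least one $n\geq0$ is $O(\sqrt X).$
\end{corollary}
\begin{pf}
It is enough to count those with $\sqrt X<\ell\leq X$ and $\ell\nmid ph_0.$ For each of them, Theorem \ref{main} gives an integer $n$ with $1\leq n\ll\log X$ such that $e_\psi A(F_n)\neq0,$ where $\psi$ has order $p^n.$

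Let $f$ be the order of $\ell$ modulo $p^n,$ and put $s(\ell)=v_p(\ell^{2(p-1)}-1).$ The residue fields of $e_\psi\Z_{(\ell)}[\Gal(F_n/F)]$ have $\ell^f$ elements, so $\ell^f\mid h_n.$ Moreover:
$$n\leq v_p(\ell^{2(p-1)f}-1)=s(\ell)+v_p(f),$$
so $f\geq p^{n-s(\ell)}.$ On the other hand, Minkowski's bound and the conductor-discriminant formula give:
$$\log h_n\ll\log|\mathrm{disc}(F_n)|\ll np^n.$$

Put $Y=\sqrt X/\log X.$ For a given $n,$ each of our primes with $p^{s(\ell)}\leq Y$ contributes at least $p^n(\log X)/(2Y)$ to $\log h_n.$ So there are $O(Y)$ of them for each $n,$ and $O(Y\log X)$ in all.

The primes with $p^{s(\ell)}>Y$ lie in at most $2p$ classes modulo the least power of $p$ which exceeds $Y.$ By the Brun--Titchmarsh inequality, there are $O(X/(Y\log X))$ of them up to $X.$ Both counts are $O(\sqrt X).$
\end{pf}

\section{Application to elliptic curves}

The non-vanishing (\ref{nv}) takes place in the local units at $\fl.$ It can therefore be combined with the descent of Coates and Wiles (\cite{CW}).

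\begin{theorem}\label{selmer}
Let $F/K$ be a finite abelian extension, and let $E/F$ be a CM curve such that $F(E_{\mathrm{tors}})/K$ is abelian (for instance, a CM curve defined over $K$). Let $\ell\nmid6P[F:K].$ Assume that the primes of $F$ above $\ell$ are unramified over $K$ and of good reduction for $E.$ Then there is a finite subextension $K''/K$ of $K_S/K$ such that the restriction map
$$\Sel_{\ell^\infty}(E/FK'')\longrightarrow\Sel_{\ell^\infty}(E/FK')$$
is an isomorphism for all finite extensions $K'/K''$ in $K_S.$ The same holds for the $\ell$-primary parts of the Tate--Shafarevich groups.
\end{theorem}
\begin{pf}
Fix $\fl\mid\ell.$ Put $L_1=F(E[\fl])K'$ and $G=\Gal(L_1/K),$ an abelian group of order prime to $\ell.$ By Lemma \ref{red}, the extension $L_1/FK'$ has degree $q-1$ and is totally ramified above $\fl.$ So $J=\Gal(FK'/F)$ is identified with $\Gal(L_1/F(E[\fl])).$ Let $\mathfrak R$ be the product of the primes of $L_1$ above $\fl,$ and let $B$ be the ray class group of $L_1$ modulo $\mathfrak R^2.$

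Let $\Sel_\fl$ be the Selmer group over $FK'$ of the isogeny $\lambda:E\rightarrow E/E[\fl].$ We claim that restriction to $L_1$ gives a $J$-equivariant injection:
\begin{equation}\label{inj}
\Sel_\fl\hookrightarrow\mathrm{Hom}(B,E[\fl]).
\end{equation}
Restriction is injective because $\ell\nmid q-1.$ Since $\OO^*$ injects into $(\OO/\fl)^*,$ the curve $E$ has good reduction everywhere over $L_1$ (\cite{ST}, Theorem 6). So the restricted classes are unramified outside $\fl.$

At a prime above $\fl,$ the field $FK'$ embeds in $M_0.$ As $\overline\lambda$ is surjective on $\F$-points, a Selmer class is given over $M_0$ by an equation $\lambda(Z)=b$ in the formal groups, with $b\in\varpi W.$ If $b\in\varpi^2W,$ this equation has a solution in $\varpi W.$ Otherwise a solution $y$ is a root of an Eisenstein polynomial of degree $q$ over $W.$ In the normalized valuation of $M(y),$ the elements $y,$ $t$ and $\sigma y-y$ have valuations $q-1,$ $q$ and $q,$ for $1\neq\sigma\in\Gal(M(y)/M).$ Thus $t/y$ is a prime element, and $\sigma(t/y)-t/y$ has valuation $2.$ So $M(y)/M$ has conductor $t^2,$ and (\ref{inj}) follows.

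Put $V=(1+\mathfrak R)/(1+\mathfrak R^2)\simeq\mathfrak R/\mathfrak R^2.$ With tensor products over $\Z,$ class field theory gives an exact sequence:
$$\OO_{L_1}^*\otimes\F\rightarrow V\otimes\F\rightarrow B\otimes\F\rightarrow A(L_1)\otimes\F\rightarrow0.$$
The $G$-module $V\otimes_{\OO/\fl}\F$ is induced from the character $\omega$ of $I.$ Hence $V\otimes\F$ is $\mathrm{Ind}_I^G\omega$ if $q=\ell,$ and $\mathrm{Ind}_I^G(\omega\oplus\omega^\ell)$ if $q=\ell^2.$ In both cases each character of $G$ occurs at most once.

Let $\chi:G\rightarrow\F^*$ be a character whose order exceeds a suitable bound, independent of $K'.$ As in the proof of Theorem \ref{main}, Theorem \ref{unit} applies to the field cut out by $\chi.$ In particular $\chi$ does not occur in $A(L_1)\otimes\F.$

Suppose that $\chi$ occurs in the cokernel of the first map. This cokernel is defined over $\F_\ell,$ so all the $\chi^{\ell^i}$ occur in it, and we may assume that $\chi|_I=\omega.$ The restriction of $\delta_1$ to $\OO_{L_1}^*$ factors through $V.$ By (\ref{nv}), some $\varepsilon_{\chi^{\ell^i}}$ has a non-zero image in $V\otimes\F.$ This image spans the $\chi^{\ell^i}$-eigenspace, which is a contradiction.

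The characters occurring in $B\otimes\F$ therefore have bounded order. By (\ref{inj}), there is an integer $d\geq1,$ independent of $K',$ such that $J^d$ acts trivially on $\Sel_\fl$ for each $\fl\mid\ell.$ Now $\Sel_\fl$ maps onto the $\fl$-torsion of $\Sel_{\ell^\infty}(E/FK'),$ and $\ell\nmid|J|.$ So $J^d$ acts trivially on $\Sel_{\ell^\infty}(E/FK'),$ and on its quotient, the $\ell$-primary Tate--Shafarevich group.

Choose $K''$ such that $FK''$ contains the fixed field of $\Gal(FK_S/F)^d.$ Both assertions follow by taking invariants under $\Gal(FK'/FK''),$ whose order is prime to $\ell.$
\end{pf}

We have not tried to make the exponent $C$ small. The proof depends on the cyclicity of $\OO/\fn,$ so it says nothing about the cyclotomic $\Z_p$-extension of $F,$ in which both $\fp$ and $\overline\fp$ ramify.

\begin{thebibliography}{WA2}
\bibitem[CW]{CW} J. Coates, A. Wiles, On the conjecture of Birch and Swinnerton-Dyer, Invent. Math. 39 (1977), 223--251.
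\bibitem[DH]{DH} V. Dimitrov, P. Habegger, Galois orbits of torsion points near atoral sets, Algebra Number Theory 18 (2024).
\bibitem[FR]{FR} E. Friedman, Ideal class groups in basic $\Z_{p_1}\times\cdots\times\Z_{p_s}$-extensions of abelian number fields, Invent. Math. 65 (1982), 425--440.
\bibitem[GI]{GI} R. Gillard, Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions ab\'eliennes, J. Reine Angew. Math. 358 (1985), 76--91.
\bibitem[HO]{HO} K. Horie, Ideal class groups of Iwasawa-theoretical abelian extensions over the rational field, J. London Math. Soc. 66 (2002), 257--275.
\bibitem[KA]{KA} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, Ast\'erisque 295 (2004), 117--290.
\bibitem[KL]{KL} D. Kundu, A. Lei, Growth of $p$-parts of ideal class groups and fine Selmer groups in $\Z_q$-extensions with $p\neq q,$ arXiv:2302.13744.
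\bibitem[LA1]{LA1} J. Lamplugh, An analogue of the Washington--Sinnott theorem for elliptic curves with complex multiplication I, J. London Math. Soc. 91 (2015), 609--642.
\bibitem[LA2]{LA2} J. Lamplugh, Class numbers and Selmer groups in $\Z_S$-extensions of imaginary quadratic fields, Ph.D. thesis, 2014.
\bibitem[SC]{SC} L. Schneps, On the $\mu$-invariant of $p$-adic $L$-functions attached to elliptic curves with complex multiplication, J. Number Theory 25 (1987), 20--33.
\bibitem[ST]{ST} J.-P. Serre, J. Tate, Good reduction of abelian varieties, Ann. of Math. 88 (1968), 492--517.
\bibitem[SI]{SI} W. Sinnott, On a theorem of L. Washington, Ast\'erisque 147--148 (1987), 209--224.
\bibitem[TA]{TA} T. Tanaka, Remarks on non-vanishing modulo $p$ of Hecke $L$-values for imaginary quadratic fields, arXiv:2611.39345.
\bibitem[WA1]{WA1} L. Washington, Class numbers and $\Z_p$-extensions, Math. Ann. 214 (1975), 177--193.
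\bibitem[WA2]{WA2} L. Washington, The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension, Invent. Math. 49 (1978), 87--97.
\end{thebibliography}
\end{document}
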